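\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\CalD}{\mathcal D}
\newcommand{\CalK}{\mathcal K}
\newcommand{\CalM}{\mathcal M}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\vint}[1]{\langle#1\rangle}

\title[Averaging and uniqueness]{Velocity Averaging and Uniqueness of Nonlinear Kinetic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alonso, Gualdani and Sun on the uniqueness of continuous or small bounded solutions to two Landau-type equations. The difference of two solutions is controlled in $L^2$ by its own velocity averages, while an averaging lemma makes these averages arbitrarily small compared with the difference. The proof uses no pseudo-differential calculus and no dyadic decomposition, and it requires continuity or smallness of only one of the two solutions.
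\end{abstract}
\maketitle

\section{Introduction}

When the diffusion coefficient of a kinetic equation depends on the unknown, it is hard to prove uniqueness without control on the derivatives of a solution. Alonso, Gualdani and Sun \cite{AGS} did so for two equations posed on $\T^3\times\R^3$. One is the toy model
\begin{equation}\label{eq:toy}
\partial_t f+v\cdot\nabla_x f=\nabla_v\cdot\big(\rho_f\vint{v}^\beta\nabla_v f\big),
\qquad \rho_f=\int_{\R^3}f\dd v .
\end{equation}
The other is the Landau--Coulomb equation with viscosity $\nu>0$,
\begin{equation}\label{eq:Landau}
\partial_t f+v\cdot\nabla_x f=\nabla_v\cdot\big(A[f]\nabla_v f-f\nabla_v a[f]\big)+\nu\Delta_v f,
\end{equation}
where
\[
A[f]=\frac1{8\pi|v|}\Big(I-\frac{v\otimes v}{|v|^2}\Big)*_v f,
\qquad a[f]=\frac1{4\pi|v|}*_v f .
\]
We give a simpler proof of their result, which informally reads as follows.

\begin{thm}[\cite{AGS}]
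Fix an initial datum $f_0\ge0$ and consider solutions with enough polynomial decay in $v$.

\smallskip\noindent
(a) If $\beta\le2$ and $\rho_{f_0}>0$, then \eqref{eq:toy} has at most one continuous solution.

\smallskip\noindent
(b) For every $\nu>0$, a nonnegative continuous solution of \eqref{eq:Landau} is the only continuous one.

\smallskip\noindent
(c) If a nonnegative classical solution of \eqref{eq:Landau}, or just its initial datum, is small in terms of $\nu$, then it is the only bounded solution.
\end{thm}

Theorems~\ref{thm:toy}, \ref{thm:cont} and \ref{thm:small} below make this precise. They contain Theorems~3.2, 4.2 and 4.3 of \cite{AGS}, with no additional decay and on the whole time interval. As in \cite{AGS}, the existence of solutions is not at issue.

Consider \eqref{eq:toy} with $\beta=0$. The difference $w=f-g$ of two solutions solves
\begin{equation}\label{eq:w-intro}
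\partial_t w+v\cdot\nabla_x w-\rho_f\Delta_v w=\Delta_v(\rho_w\,g),\qquad w|_{t=0}=0 .
\end{equation}
A Gr\"onwall argument needs bounds on velocity derivatives of $g$. For the Landau equation these were derived from a quantitative modulus of continuity of the datum in \cite{HST,HW}. The proof in \cite{AGS} avoids such bounds by an energy estimate for $\CalM w$, where $\CalM$ is a Fourier multiplier of negative order. It relies on three commutator lemmas, on the symbolic calculus of \cite{AMSY}, on a dyadic decomposition in $v$, and on splitting the coefficients and the solutions into smooth and small parts.

We instead read \eqref{eq:w-intro} in two ways. Let $u=e^{-\lambda t}w$ with $\lambda$ large. As a Kolmogorov equation with a source, \eqref{eq:w-intro} gives
\begin{equation}\label{intro:1}
\norm{\vint v^2u}_{L^2_{t,x,v}}\le C\norm{\rho_u}_{L^2_{t,x}},
\end{equation}
where $C$ may be large but does not depend on $\lambda$. As a free transport equation with right-hand side $\Delta_v(\rho_fw+\rho_wg)$, it gives by velocity averaging
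\begin{equation}\label{intro:2}
\norm{\rho_u}_{L^2_{t,x}}\le o(1)\,\norm{\vint v^2u}_{L^2_{t,x,v}}\qquad\text{as }\lambda\to\infty .
\end{equation}
Hence $u=0$. All that matters about the map $w\mapsto\rho_w$ is that it is compact in the velocity variable. So is $w\mapsto A[w]$, and (a), (b), (c) become cases of a single lemma.

The closest earlier argument is that of Wang \cite{Wang}. He proves the uniqueness of uniformly continuous solutions, decaying like $\vint v^{-44}$, for the Landau equation without viscosity, under a lower bound on the diffusion. We do not treat that equation. Our proof of \eqref{intro:1} has the same outline as his linear step: Holmgren's duality method, a local $L^2$ bound for the Hessian of the adjoint solution, and an energy estimate for the localization errors. He takes the Hessian bound from the theory of Dong and Yastrzhembskiy \cite{DY}, whereas Schur's test is enough here. To close the estimate, Wang splits $g$ into a smooth and a small part, as is done in \cite{AGS}. The main point of the present paper is that \eqref{intro:2} replaces this step, so that $g$ need not be continuous, small or even nonnegative. In a related spirit, Deng and Sakamoto \cite{DS} use a hypoelliptic gain of integrability to relax the hypotheses on the second solution, in a Littlewood--Paley analysis of the non-cutoff Boltzmann equation.

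The individual tools are classical. For Lemma~\ref{lem:const} see \cite{Bouchut,NZ}; the elementary inequality \eqref{quarter} in its proof is also used in \cite{AGS}. Lemma~\ref{lem:freeze} is the usual freezing of coefficients, and much finer results are in \cite{BCM,DY}. Lemma~\ref{lem:avg} is a soft form of the averaging lemmas of \cite{GLPS,DL}, proved by the familiar device of adding a damping term (see \cite{PS,BD}). We prove all of these. The one outside result that we use, beyond basic analysis, is the solvability of Kolmogorov's backward equation with smooth coefficients, and we take no estimate from it.

\subsection{Notation}
Fix $0<T<\infty$ and let $Q=(0,T)\times\T^3\times\R^3$, with points $z=(t,x,v)$ and $\T=\R/2\pi\mathbb Z$. We write $Y=\partial_t+v\cdot\nabla_x$, $\nabla=\nabla_v$ and $\vint v=(1+|v|^2)^{1/2}$. Matrices carry the Frobenius norm. The space $L^p_j$ consists of the functions $u$ of $v$ with $\vint v^ju\in L^p(\R^3)$. For functions on $Q$ we set
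\[
\norm{u}=\norm u_{L^2(Q)},\qquad \norm u_{(j)}=\norm{\vint v^ju}.
\]
The class $\CalD$ of test functions consists of the $C^1$ functions $\phi$ with compact support in $[0,T)\times\T^3\times\R^3$ and continuous $\nabla^2\phi$. By density, the weak formulations below are unchanged if only smooth $\phi$ are allowed.

Representatives are chosen so that $L^\infty_{t,x}$ bounds hold at every $(t,x)$. For continuous functions this is automatic by Fatou's lemma. If $f\in C(\overline Q)\cap L^\infty_{t,x}L^2_3$, then the $L^2_2$ norm of $f$ over $|v|>R$ is uniformly $O(1/R)$, and so
\begin{equation}\label{cont}
(t,x)\mapsto f(t,x,\cdot)\ \text{ is uniformly continuous with values in }L^2_2\subset L^1\cap L^2 .
\end{equation}

\section{Properties of the adjoint operator and an averaging lemma}\label{sec:linear}

Throughout this section
\[
\beta\le2,\qquad \sigma=\vint v^\beta,\qquad k=\max\{3,2+\beta\}.
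\]
We call a measurable field $B$ of symmetric matrices on $Q$ \emph{admissible} if, for some $\kappa,\Lambda,r>0$,
\begin{gather}
B\ge\kappa I,\qquad |B|+\sigma^{1/2}|\nabla\cdot B|\le\Lambda,\label{H1}\\
|B(z)-B(z')|\le\kappa/8\quad\text{whenever }|z-z'|\le r.\label{H2}
\end{gather}
Since $\beta\le2$, we then have
\begin{equation}\label{sigma}
\sigma^{1/2}\le\vint v,\qquad |\nabla\sigma|+|\nabla\cdot(\sigma B)|\le C\sigma^{1/2}.
\end{equation}
Given an admissible $B$ and $\lambda\ge1$, we put
\[
P\phi=\lambda\phi-Y\phi-\nabla\cdot(\sigma B\nabla\phi),\qquad
N(\phi)=\norm\phi_{(-2)}+\norm{\sigma^{1/2}\nabla\phi}_{(-2)} .
\]
Constants $C$ never depend on $\lambda$. We begin with constant coefficients.

\begin{lemma}\label{lem:const}
If $B_0\ge\kappa I$ is a constant symmetric matrix and $\phi\in\CalD$, then
\[
\kappa\norm{\nabla^2\phi}\le2\norm{\lambda\phi-Y\phi-B_0:\nabla^2\phi}.
\]
\end{lemma}

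\begin{proof}
Let $h=\lambda\phi-Y\phi-B_0:\nabla^2\phi$ and take the Fourier transform $(x,v)\to(\eta,\xi)$. For fixed $(\eta,\xi)$, the functions
\[
y(t)=\hat\phi(t,\eta,\xi-t\eta),\quad H(t)=\hat h(t,\eta,\xi-t\eta),\quad q(t)=|B_0^{1/2}(\xi-t\eta)|^2
\]
satisfy $-y'+(\lambda+q)y=H$ and $y(T)=0$. Therefore
\[
q(t)|y(t)|\le\int_t^T\Gamma(t,s)|H(s)|\dd s,\qquad \Gamma(t,s)=q(t)\,e^{-\int_t^sq}.
\]
Since $\Gamma=\partial_te^{-\int_t^sq}$, we have $\int_0^s\Gamma\dd t\le1$. For any vectors $b,c$,
\begin{equation}\label{quarter}
\int_0^1|b+\tau c|^2\dd\tau=\tfrac14|b|^2+\tfrac13\big|\tfrac32b+c\big|^2\ge\tfrac14|b|^2 .
\end{equation}
Thus $\int_t^sq\ge\frac14(s-t)q(t)$, and $\int_t^T\Gamma\dd s\le4$. Schur's test gives $\norm{qy}_{L^2(0,T)}\le2\norm H_{L^2(0,T)}$. Square, integrate in $\xi$, sum in $\eta$, and use $q\ge\kappa|\xi-t\eta|^2$ and Plancherel's theorem.
\end{proof}

Variable coefficients cost only a weight and lower-order terms.

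\begin{lemma}\label{lem:freeze}
There is $C=C(\beta,\kappa,\Lambda,r)$ such that, for all $\phi\in\CalD$,
\[
\norm{\sigma\nabla^2\phi}_{(-k)}\le C\big(\norm{P\phi}_{(-2)}+N(\phi)\big).
\]
\end{lemma}

\begin{proof}
Let $z_0\in Q$, $\sigma_0=\sigma(v_0)$ and $B_0=\sigma_0B(z_0)$. Since $|\nabla\log\sigma|\le|\beta|$, we may decrease $r$, independently of $z_0$, so that $r\le1$ and $|\sigma B-B_0|\le\kappa\sigma_0/4$ for $|z-z_0|\le r$. Let $\chi$ be a translate of a fixed smooth cutoff, supported in this ball and equal to $1$ for $|z-z_0|\le r/2$. Apply Lemma~\ref{lem:const} to $\chi\phi$ and absorb $(\sigma B-B_0):\nabla^2(\chi\phi)$ on the left. This gives
\[
\kappa\sigma_0\norm{\nabla^2(\chi\phi)}\le4\norm{(\lambda-Y-\sigma B:\nabla^2)(\chi\phi)} .
\]
The function on the right is
\[
\chi P\phi+\big(\chi\nabla\cdot(\sigma B)-2\sigma B\nabla\chi\big)\cdot\nabla\phi-\big(Y\chi+\sigma B:\nabla^2\chi\big)\phi .
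\]
Here $|Y\chi|\le C\vint v$, and both $\vint v$ and $\sigma$ are at most $\vint v^{k-2}$. By \eqref{sigma}, this function is therefore bounded by
\[
C\vint v^{k-2}\big(|P\phi|+\sigma^{1/2}|\nabla\phi|+|\phi|\big)\mathbf 1_{|z-z_0|\le r}.
\]
On the ball, $\vint v$ is comparable to $\vint{v_0}$. Multiply by $\vint{v_0}^{-k}$, square, and sum over a maximal $r/2$-separated set of points $z_0\in Q$. The balls of radius $r/2$ cover $Q$ and those of radius $r$ have bounded overlap, so the lemma follows.
\end{proof}

Next we recall the classical existence result mentioned in the introduction. Let $S$ be a smooth field of symmetric matrices on $\overline Q$ that vanishes for large $|v|$, and let $h\in C_c^\infty(Q)$. Then there is $\psi\in\CalD$ with
\begin{equation}\label{backward}
\lambda\psi-Y\psi-\nabla\cdot(S^2\nabla\psi)=h,\qquad\text{and }\psi\ge0\text{ if }h\ge0 .
\end{equation}
Indeed, consider the system ${\rm d}X=V\dd s$, ${\rm d}V=\nabla\cdot(S^2)\dd s+\sqrt2\,S\dd W$, started from $(x,v)$ at time $t$. Its coefficients are smooth with bounded derivatives. By Kolmogorov's theorem \cite[Section~2.9]{Krylov}, which needs no ellipticity, the function
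\[
\psi(t,x,v)=\mathbb E\int_t^Te^{-\lambda(s-t)}h(s,X_s,V_s)\dd s
\]
has one continuous derivative in $t$ and two in $(x,v)$, and it solves the equation. It vanishes near $t=T$, and also for large $|v|$, where $V_s\equiv v$.

Duality now yields \eqref{intro:1}, together with a comparison principle.

\begin{lemma}\label{lem:dual}
Let $B$ be admissible. There are $C$ and $\lambda_0$ such that the following holds for $\lambda\ge\lambda_0$ and $\norm u_{(k)}<\infty$.

\smallskip\noindent
(a) If $\big|\int_QuP\phi\big|\le\alpha\norm{\sigma\nabla^2\phi}_{(-k)}+\gamma N(\phi)$ for all $\phi\in\CalD$, where $\alpha,\gamma\ge0$, then
\[
\norm u_{(2)}\le C\big(\alpha+\lambda^{-1/2}\gamma\big).
\]
(b) If $\int_QuP\phi\ge0$ for all nonnegative $\phi\in\CalD$, then $u\ge0$.
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty(Q)$ with $\norm h_{(-2)}\le1$. Both claims follow once we find $\phi_n\in\CalD$, nonnegative if $h$ is, such that
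\begin{equation}\label{goal}
N(\phi_n)\le C\lambda^{-1/2},\qquad\norm{\sigma\nabla^2\phi_n}_{(-k)}\le C,\qquad\int_QuP\phi_n\to\int_Quh .
\end{equation}

Extend $B$ in time by even reflections and let $B_n$ be its mollification at scale $1/n$. The $B_n$ are admissible with constants $\kappa,C\Lambda,r$. Moreover $B_n\to B$ and $\nabla\cdot B_n\to\nabla\cdot B$ almost everywhere. Let $P_n$ be the operator associated with $B_n$. Put $\theta_n(v)=\theta(v/n)$, where $0\le\theta\le1$ is smooth, equals $1$ for $|v|\le1$, and is supported in $|v|<2$. Let $\psi_n$ solve \eqref{backward} with $S=S_n:=\theta_{2n}(\sigma B_n)^{1/2}$, and set $\phi_n=\theta_n\psi_n$.

Multiply \eqref{backward} by $\vint v^{-4}\psi_n$ and integrate over $Q$. The transport term contributes a nonnegative amount at $t=0$, and $|S_n|\le C\vint v$. Hence
\[
\lambda\norm{\psi_n}_{(-2)}^2+\norm{S_n\nabla\psi_n}_{(-2)}^2\le\big(1+C\norm{S_n\nabla\psi_n}_{(-2)}\big)\norm{\psi_n}_{(-2)} .
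\]
If $\lambda_0$ is large, Young's inequality shows that $e_n:=|\psi_n|+|S_n\nabla\psi_n|$ satisfies $\norm{e_n}_{(-2)}\le C\lambda^{-1/2}$.

On the support of $\theta_n$ we have $S_n^2=\sigma B_n$, and $|\nabla^j\theta_n|\le C\vint v^{-j}$ for $j=1,2$. With \eqref{sigma}, this gives $N(\phi_n)\le C\norm{e_n}_{(-2)}$, which is the first bound in \eqref{goal}. For $n$ so large that $\theta_nh=h$, it also gives
\[
|P_n\phi_n-h|=\big|2\sigma B_n\nabla\theta_n\cdot\nabla\psi_n+\psi_n\nabla\cdot(\sigma B_n\nabla\theta_n)\big|\le Ce_n\mathbf 1_{|v|\ge n}.
\]
So $\norm{P_n\phi_n}_{(-2)}\le C$, and Lemma~\ref{lem:freeze} for $B_n$ gives the second bound. Finally, writing $P\phi_n-h=(P_n\phi_n-h)+(P-P_n)\phi_n$ and using these bounds,
\begin{align*}
\Big|\int_Qu(P\phi_n-h)\Big|\le C\Big(&\norm{u\mathbf 1_{|v|\ge n}}_{(2)}+\norm{u(B-B_n)}_{(k)}\\
&+\norm{u\,\sigma^{-1/2}\nabla\cdot(\sigma(B-B_n))}_{(2)}\Big).
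\end{align*}
The right-hand side tends to zero by dominated convergence.
\end{proof}

We turn to \eqref{intro:2}. Let $\CalK$ be a compact linear operator from $L^2_2$ to a Banach space $E$. It acts on functions on $Q$ at each fixed $(t,x)$, and $\norm{\CalK u}$ stands for the norm in $L^2_{t,x}E$.

\begin{lemma}\label{lem:avg}
Let $M,\epsilon>0$, and let $\lambda$ be large enough in terms of $\CalK,M,\epsilon$. If $\norm u_{(2)}<\infty$ and
\begin{equation}\label{transport}
\Big|\int_Qu\,(\lambda-Y)\phi\Big|\le M\norm u_{(2)}\big(\norm{\nabla\phi}+\norm{\nabla^2\phi}\big)\qquad\text{for all }\phi\in\CalD,
\end{equation}
then $\norm{\CalK u}\le\epsilon\norm u_{(2)}$.
\end{lemma}

\begin{proof}
Take an orthonormal basis of $L^2_2$ made of $C_c^\infty$ functions, and let $\Pi_J$ be the projection on its first $J$ elements. By compactness, $\CalK\Pi_J\to\CalK$ in operator norm. It is therefore enough to treat $\CalK u=\int u\zeta\dd v$ with $\zeta\in C_c^\infty(\R^3)$.

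Let $p=\sum_\eta p_\eta(t)e^{i\eta\cdot x}$ be a real trigonometric polynomial with coefficients in $C_c^\infty(0,T)$, extended by zero. For $0<\delta\le1$ define
\[
\phi=\zeta(v)\sum_\eta e^{i\eta\cdot x}\int_0^\infty e^{-s(\lambda+\delta|\eta|-iv\cdot\eta)}\,p_\eta(t+s)\dd s,\qquad t\in\R .
\]
Its restriction to $0\le t<T$ belongs to $\CalD$. In the Fourier variables $(\tau,\eta)$ of $(t,x)$,
\[
\hat\phi=\zeta\hat p/m,\qquad m=\lambda+\delta|\eta|-i(\tau+v\cdot\eta),
\]
so $\zeta p=(\lambda-Y)\phi+\delta|D_x|\phi$. From $|m|\ge\lambda$ and $|\nabla m|=|\eta|\le|m|/\delta$ we get $\norm{\zeta/m}_{H^2_v}\le C_\zeta\delta^{-2}\lambda^{-1}$. For $\eta\ne0$, integrating first in the direction of $\eta$ gives
\[
\int_{\R^3}\frac{\delta^2|\eta|^2\zeta^2}{|m|^2}\dd v\le C_\zeta\int_\R\frac{\delta^2}{\delta^2+s^2}\dd s=C_\zeta\pi\delta .
\]
By \eqref{transport} and Plancherel's theorem,
\[
\Big|\int_Qu\zeta p\Big|\le C_\zeta\big(M\delta^{-2}\lambda^{-1}+\delta^{1/2}\big)\norm u_{(2)}\norm p_{L^2_{t,x}} .
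\]
Such $p$ are dense in $L^2_{t,x}$. Choose $\delta$ small and then $\lambda$ large.
\end{proof}

The two estimates combine into the criterion that we apply to both equations.

\begin{lemma}\label{lem:unique}
Let $B$ be admissible, $\CalK:L^2_2\to E$ compact, and $\norm w_{(k)}<\infty$. Suppose that, for all $\phi\in\CalD$,
\begin{equation}\label{eq:w}
\int_Qw\big(Y\phi+\nabla\cdot(\sigma B\nabla\phi)\big)+\int_Q\big(\sigma F:\nabla^2\phi+\sigma^{1/2}G\cdot\nabla\phi\big)=0,
\end{equation}
where, for almost every $(t,x)$,
\begin{equation}\label{FG}
\norm F_{L^2_k}\le C\norm{\CalK w}_E,\qquad\norm G_{L^2_2}\le C\norm w_{L^2_2}.
\end{equation}
Then $w=0$.
\end{lemma}

\begin{proof}
Let $u=e^{-\lambda t}w$. Testing \eqref{eq:w} with $e^{-\lambda t}\phi$ gives
\[
\Big|\int_QuP\phi\Big|\le C\norm{\CalK u}\,\norm{\sigma\nabla^2\phi}_{(-k)}+C\norm u_{(2)}\norm{\sigma^{1/2}\nabla\phi}_{(-2)} .
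\]
By \eqref{sigma}, both the right-hand side and $\big|\int_Qu\nabla\cdot(\sigma B\nabla\phi)\big|$ are at most $C\norm u_{(2)}(\norm{\nabla\phi}+\norm{\nabla^2\phi})$. So \eqref{transport} holds with $M$ independent of $\lambda$. For any $\epsilon>0$ and all large $\lambda$, Lemmas~\ref{lem:dual}(a) and \ref{lem:avg} yield
\[
\norm u_{(2)}\le C\norm{\CalK u}+C\lambda^{-1/2}\norm u_{(2)}\le C\big(\epsilon+\lambda^{-1/2}\big)\norm u_{(2)} .
\]
Taking $\epsilon$ small and $\lambda$ large, we get $u=0$.
\end{proof}

\section{The Toy Model}\label{sec:toy}

Let $\beta,\sigma,k$ be as in Section~\ref{sec:linear}, and let $L\phi=\nabla\cdot(\sigma\nabla\phi)$. A \emph{weak solution} of \eqref{eq:toy} with datum $f_0$ is a function $f\in L^\infty_{t,x}L^2_k$ such that
\begin{equation}\label{weak:toy}
\int_Qf\,(Y\phi+\rho_fL\phi)+\int_{\T^3\times\R^3}f_0\,\phi(0)=0\qquad\text{for all }\phi\in\CalD .
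\end{equation}
In \cite[Theorem~3.2]{AGS} it is assumed that $\vint v^{k_0}f\in L^\infty_{t,x}(L^1_v\cap L^\infty_v)$ with $k_0>\max\{3+|\beta|,4\}$. This implies our integrability condition, because $k\le4$.

If $f$ is continuous, so is $\rho_f$ by \eqref{cont}, and a positive density stays positive for a short time. The next lemma serves only to reach the whole interval $[0,T]$. It is a barrier argument of a standard type; compare the spreading of positivity in \cite{AZ,HST}.

\begin{lemma}\label{lem:vacuum}
Let $f\in C(\overline Q)$ be a weak solution of \eqref{eq:toy} whose datum $f_0=f(0)$ satisfies $f_0\ge0$ and $\rho_{f_0}>0$ on $\T^3$. Then $\rho_f>0$ on $[0,T]\times\T^3$.
\end{lemma}

\begin{proof}
Suppose that $\rho=\rho_f$ first vanishes at time $t_1>0$, at a point $x_1$. Choose a smooth curve $X:[0,t_1]\to\T^3$, with velocity $V=X'$, such that $f_0(X(0),V(0))>0$ and $X\equiv x_1$ on $[t_1/2,t_1]$. Then $|V'|\le C\rho$ on $[0,t_1]\times\T^3$. Put
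\[
s=|v-V(t)|,\qquad q=\delta e^{-5t}-|x-X(t)|^4-s^4,
\]
with $0<\delta<1$ so small that $f_0\ge c>0$ wherever $q(0)\ge0$. On the bounded set $\{q>0\}$ we have $|x-X|^3s\le\delta e^{-5t}$ and $|Lq|\le Cs^2$. Hence, on this set,
\begin{align*}
(Y-\rho L)q&\le-5\delta e^{-5t}+4|x-X|^3s+4s^3|V'|+C\rho s^2\\
&\le-\delta e^{-5T}+C\rho s^2\le C'\rho s^3 .
\end{align*}
The last step holds because $-\delta e^{-5T}+C\rho s^2$ is negative for $s$ below a fixed threshold. Since $|\nabla q|=4s^3$, Young's inequality gives a constant $\mu$ such that
\[
(Y-\rho L)q^3\le\rho q\,\big(3C'qs^3-96\,\sigma s^6\big)\le\mu q^3\qquad\text{on }\{q>0\}.
\]
Thus the $C^2$ function $\underline f=ce^{-\mu t}q_+^3$ satisfies $(Y-\rho L)\underline f\le0$ and $\underline f(0)\le f_0$.

On any interval $(0,T')$ with $T'<t_1$, the field $B=\rho I$ is admissible. For nonnegative test functions on this interval, \eqref{weak:toy} shows that $u=e^{-\lambda t}(f-\underline f)$ satisfies
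\[
\int uP\phi=\int_{\T^3\times\R^3}\big(f_0-\underline f(0)\big)\phi(0)-\int e^{-\lambda t}\phi\,(Y-\rho L)\underline f\ \ge0 .
\]
By Lemma~\ref{lem:dual}(b) and continuity, $f\ge\underline f$ on $[0,t_1]$. Therefore $\rho(t_1,x_1)\ge\int\underline f(t_1,x_1,v)\dd v>0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:toy}
Let $\beta\le2$ and let $f$ be as in Lemma~\ref{lem:vacuum}. Then every weak solution $g$ of \eqref{eq:toy} with datum $f_0$ equals $f$.
\end{theorem}

\begin{proof}
The density $\rho_f$ is continuous and positive on $[0,T]\times\T^3$, so $B=\rho_fI$ is admissible. Let $w=f-g$. Since $\rho_ff-\rho_gg=\rho_fw+\rho_wg$, subtracting the weak formulations gives \eqref{eq:w} with
\[
F=\rho_w\,g\,I,\qquad G=\rho_w\,g\,\sigma^{-1/2}\nabla\sigma .
\]
The map $\CalK w=\rho_w$ is a bounded functional on $L^2_2$, hence compact. The bounds \eqref{FG} follow from $g\in L^\infty_{t,x}L^2_k$ and \eqref{sigma}. By Lemma~\ref{lem:unique}, $w=0$.
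\end{proof}

\section{The Viscous Landau Equation}\label{sec:Landau}

We now use Section~\ref{sec:linear} with $\beta=0$, so that $\sigma=1$ and $k=3$. Recall that $\nabla\cdot A[f]=\nabla a[f]$ and $-\Delta_va[f]=f$.

\begin{definition}
A weak solution of \eqref{eq:Landau} with datum $f_0$ is a function $f\in L^\infty_{t,x}(L^2_3\cap L^4_3)$ such that, for all $\phi\in\CalD$,
\[
\int_Qf\,\big(Y\phi+(\nu I+A[f]):\nabla^2\phi+2\nabla a[f]\cdot\nabla\phi\big)+\int_{\T^3\times\R^3}f_0\,\phi(0)=0 .
\]
It is classical if $f,\nabla f,\nabla^2f,Yf$ are continuous in the open set $Q$, the function $\vint v^5f$ is bounded, and $f(t)\to f_0$ in $L^1_{\rm loc}$ as $t\to0$.
\end{definition}

\begin{theorem}\label{thm:cont}
Let $\nu>0$, and let $f\ge0$ and $g$ be weak solutions of \eqref{eq:Landau} with the same datum. If $f\in C(\overline Q)$, then $f=g$.
\end{theorem}

\begin{theorem}\label{thm:small}
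There is an absolute constant $c_0>0$ with the following property. Let $\nu>0$, and let $f\ge0$ and $g$ be weak solutions of \eqref{eq:Landau} with the same datum $f_0$. Then $f=g$ provided that either

\smallskip\noindent
(i) $\norm f_{L^\infty_{t,x}L^2_2}\le c_0\nu$, or

\smallskip\noindent
(ii) $f$ is classical and $\norm{\vint v^4f_0}_{L^\infty_{x,v}}\le c_0\nu$.
\end{theorem}

\begin{remark}
In \cite[Theorems~4.2 and 4.3]{AGS}, the uniqueness class and the smallness condition are given by the norm of $\vint v^mf$ in $L^\infty_{t,x}(L^1_v\cap L^4_v)$ with $m>3$. By interpolation this norm controls ours, so those results follow from Theorems~\ref{thm:cont} and \ref{thm:small}(i). Case (ii) is the formulation in terms of the datum. It uses the maximum principle indicated in \cite[Remark~1]{AGS}.
\end{remark}

We first record the properties of the coefficients. The kernel of $A$ lies in $L^2+L^\infty$. Its gradient is $O(|v|^{-2})$, so it lies in $L^{4/3}$ on the unit ball and in $L^4\cap L^\infty$ outside. Young's convolution inequality gives
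\begin{equation}\label{coef}
\norm{A[u]}_{L^\infty}+\norm{\nabla a[u]}_{L^4}\le C\norm u_{L^2_2},\qquad
\norm{\nabla A[u]}_{L^\infty}\le C\norm u_{L^1\cap L^4}.
\end{equation}
Moreover $A:L^2_2\to L^\infty$ is compact. Indeed, its kernel is a limit in $L^2+L^\infty$ of kernels $\Phi_n\in C_c^\infty$, and $\norm{u\mathbf 1_{|v|>n}}_{L^1\cap L^2}\le Cn^{-1/2}\norm u_{L^2_2}$. So $A$ is the norm limit of the operators $u\mapsto\Phi_n*(u\mathbf 1_{|v|\le n})$, which are compact by the Arzel\`a--Ascoli theorem.

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
By \eqref{coef} and $f\ge0$, the field $B=\nu I+A[f]$ satisfies \eqref{H1} with $\kappa=\nu$. Subtracting the weak formulations, we find that $w=f-g$ satisfies \eqref{eq:w} with
\[
F=gA[w],\qquad G=w\nabla a[f]+2g\nabla a[w].
\]
At each $(t,x)$, H\"older's inequality and \eqref{coef} give
\begin{align*}
\norm F_{L^2_3}&\le\norm g_{L^2_3}\norm{A[w]}_{L^\infty},\\
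\norm G_{L^2_2}&\le\norm{\nabla a[f]}_{L^\infty}\norm w_{L^2_2}+2\norm g_{L^4_2}\norm{\nabla a[w]}_{L^4}\le C\norm w_{L^2_2}.
\end{align*}
This is \eqref{FG} with $\CalK=A$. By Lemma~\ref{lem:unique}, $f=g$ as soon as $B$ satisfies \eqref{H2}.

Continuity has not been used so far. By \eqref{coef}, $A[f]$ is Lipschitz in $v$, uniformly in $(t,x)$. If $f\in C(\overline Q)$, then by \eqref{cont} and \eqref{coef} it is also uniformly continuous in $(t,x)$, uniformly in $v$. Hence \eqref{H2} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By the previous proof, only \eqref{H2} has to be checked. In case (i), \eqref{coef} gives $|A[f]|\le\nu/16$ if $c_0$ is small, and \eqref{H2} follows.

In case (ii), $f$ solves $Yf=B:\nabla^2f+f^2$ in $Q$. Let $\bar f=c_0\nu e^{\mu t}\vint v^{-4}$. Since $B$ and $f$ are bounded, $Y\bar f\ge B:\nabla^2\bar f+f\bar f$ for large $\mu$. Thus $y=f-\bar f$ satisfies $Yy\le B:\nabla^2y+fy$. Its positive part vanishes for large $|v|$, because $\vint v^5f$ is bounded. Multiplying by $y_+$ and integrating in $(x,v)$, we obtain
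\[
\frac12\frac{\rm d}{{\rm d}t}\int y_+^2\le-\nu\int|\nabla y_+|^2-\int y_+\nabla a[f]\cdot\nabla y_++\int fy_+^2\le C\int y_+^2 .
\]
Since $y_+\le|f(t)-f_0|$, we have $\int y_+^2\to0$ as $t\to0$. Hence $f\le\bar f$.

If $c_0$ is small, \eqref{coef} now gives $|A[f]|\le\nu/16$ for $t\le t_0:=\mu^{-1}\log2$. For any $T'<T$, the field $A[f]$ is uniformly continuous on $t_0/2\le t\le T'$, as in the previous proof. So \eqref{H2} holds on $(0,T')$ for some $r\le t_0/2$, and $f=g$ there. Since $T'<T$ is arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} R. Alonso, M. P. Gualdani and W. Sun, \emph{The $\CalM$-operator and uniqueness of nonlinear kinetic equations}, arXiv:2506.20775 (2025).

\bibitem{AMSY} R. Alonso, Y. Morimoto, W. Sun and T. Yang, \emph{Non-cutoff Boltzmann equation with polynomial decay perturbations}, Rev. Mat. Iberoam. \textbf{37} (2021), 189--292.

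\bibitem{AZ} F. Anceschi and Y. Zhu, \emph{On a spatially inhomogeneous nonlinear Fokker--Planck equation: Cauchy problem and diffusion asymptotics}, arXiv:2102.12795 (2021).

\bibitem{Bouchut} F. Bouchut, \emph{Hypoelliptic regularity in kinetic equations}, J. Math. Pures Appl. \textbf{81} (2002), 1135--1159.

\bibitem{BD} F. Bouchut and L. Desvillettes, \emph{Averaging lemmas without time Fourier transform and application to discretized kinetic equations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{129} (1999), 19--36.

\bibitem{BCM} M. Bramanti, M. C. Cerutti and M. Manfredini, \emph{$L^p$ estimates for some ultraparabolic operators with discontinuous coefficients}, J. Math. Anal. Appl. \textbf{200} (1996), 332--354.

\bibitem{DS} D. Deng and S. Sakamoto, \emph{Uniqueness and zeroth-order analysis of weak solutions to the non-cutoff Boltzmann equation}, arXiv:2602.15601 (2026).

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Global weak solutions of Vlasov--Maxwell systems}, Comm. Pure Appl. Math. \textbf{42} (1989), 729--757.

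\bibitem{DY} H. Dong and T. Yastrzhembskiy, \emph{Global $L_p$ estimates for kinetic Kolmogorov--Fokker--Planck equations in nondivergence form}, arXiv:2107.08568 (2021).

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. \textbf{76} (1988), 110--125.

\bibitem{HST} C. Henderson, S. Snelson and A. Tarfulea, \emph{Local solutions of the Landau equation with rough, slowly decaying initial data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{37} (2020), 1345--1377.

\bibitem{HW} C. Henderson and W. Wang, \emph{Kinetic Schauder estimates with time-irregular coefficients and uniqueness for the Landau equation}, Discrete Contin. Dyn. Syst. \textbf{44} (2024).

\bibitem{Krylov} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, New York, 1980.

\bibitem{NZ} L. Niebel and R. Zacher, \emph{Kinetic maximal $L^2$-regularity for the (fractional) Kolmogorov equation}, arXiv:2006.11531 (2020).

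\bibitem{PS} B. Perthame and P. E. Souganidis, \emph{A limiting case for velocity averaging}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{31} (1998), 591--598.

\bibitem{Wang} W. Wang, \emph{Weak--strong uniqueness for the Landau equation}, arXiv:2611.27178 (2026).

\end{thebibliography}

\end{document}
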